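\documentclass[11pt,a4paper]{article}

\usepackage[a4paper,margin=1.03in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CZ}{\mathrm{CZ}}
\newcommand{\F}{\mathbb F_2}
\newcommand{\ket}[1]{\lvert#1\rangle}
\newcommand{\bra}[1]{\langle#1\rvert}
\newcommand{\hret}{h_{\mathrm{ret}}}
\newcommand{\hpar}{h_{\mathrm{par}}}
\newcommand{\Rout}{R_{\mathrm{out}}}

\title{From State Echo to Certified Outputs:\\
Optimal Trap Tests under Correlated Noise and Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask what a test circuit can certify about another workload in the same
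execution of a quantum processor. Recent experiments found a nearly constant
round-trip echo score alongside changing task scores. They left open whether
an echo can establish arrival at the far endpoint or bound performance on
another task. We give randomized tests for both purposes. Preparation,
two-qubit gates and readout may have arbitrary errors, correlated within and
between shots; single-qubit gates are assumed to have gate-independent noise.
After at most $n-1$ CZ gates are added to an $n$-qubit circuit, its output
error in total variation distance is at most three times the rejection
probability of a test with the same CZ gates. No test chosen from the CZ
layout alone has a smaller constant. The standard accreditation traps, whose
published analysis corresponds to the constant four, entirely miss a harmful
error made of three faults, as does every trap that remains in a product
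state. For a round trip with trusted preparation and one random gate at the
far endpoint, an echo score $R$ certifies a one-way fidelity of $2R-1$, or
$(3R-1)/2$ if readout is also trusted. Both bounds are sharp. The results are
theoretical, and their finite-sample forms do not assume independent shots.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A benchmark score is useful to the extent that it says something about
circuits other than the one measured. Capability and protocol benchmarks show
that performance depends strongly on the workload
\citep{proctor2022,meirom2025}. Essayag and Zabokritskiy showed that
conclusions also depend on the execution \citep{essayag2026}. Their round-trip
state echo (RTSE) sends a qubit along a route and back. Its mean over eight
routes changed by $0.00125$ between two executions, while route estimates
moved by up to $0.06$ and the largest gap between RTSE and teleportation fell
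from $0.211$ to $0.045$. They concluded that each task needs its own test.
They left open whether the state reaches the far endpoint in the echo circuit
and whether an echo predicts another task, and their confidence bounds assume
independent shots. Here we replace the empirical comparison between a
diagnostic and a task by an inequality, and determine its best constant.

Accreditation is the closest existing approach. It adapts trap-based
verification \citep{fitzsimons2017} to hardware by running Clifford circuits
that share the target's two-qubit gates. If every harmful error triggers a
trap with probability at least $1/c$, then $c$ times the rejection probability
bounds the target's error. Ferracin, Kapourniotis, and Datta allowed arbitrary
correlations among preparation, gate and readout errors, with an analysis
corresponding to $c=4$ \citep{ferracin2019}. Ferracin et al.\ used the same
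traps with $c=2$ in a Markovian model \citep{ferracin2021}. Mills et al.\
extended accreditation to logical qubits, assuming independent noise in
different runs \citep{mills2025}, and Jackson et al.\ extended it to
non-Clifford two-qubit gates \citep{jackson2026}. Porta-San Miguel et al.\
removed the need for magic states under Markovian Pauli noise, with a constant
proportional to the number of logical qubits \citep{porta2026}. In the
measurement-based model, Kapourniotis et al.\ posed trap design as an
optimization of the detection rate \citep{kapourniotis2022}, and Kashefi et
al.\ obtained verification without trusted preparation or measurement
\citep{kashefi2024}. We know of no earlier determination of the optimal
constant for circuit accreditation.

Round trips with random gates also have precedents. Lipinska et al.\
certified a network functionality with a ping-pong test \citep{lipinska2020}.
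Helsen and Wehner applied random Clifford gates at both ends of a link and,
for memoryless noise, extracted the product of the two depolarizing parameters
\citep{helsen2023}. Our echo is one bounce of their circuit. Temporal
correlations can be invisible to experiments of this kind
\citep{srivastava2026}, and our contribution is the exact guarantee that
survives them.

Our main result is that the optimal constant is three
(Table~\ref{tab:constants}). Any $n$-qubit circuit attains it after the
addition of at most $n-1$ CZ gates. No addition is needed if preparation is
trusted, or for the echo, Bell-state transfer and teleportation circuits of
\citep{essayag2026}. The tests must create entanglement. We exhibit an error
that passes every product-state trap, including those of
\citep{ferracin2019,ferracin2021}, while making a target's output wrong with
certainty. The guarantee stated in \citep{ferracin2019} for arbitrary
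correlated noise therefore needs a further assumption.

\begin{table}[htbp]
\centering
\caption{Certification constants under arbitrarily correlated noise, in the
worst case over circuits. Smaller is better. Readout is untrusted throughout.}
\label{tab:constants}
\begin{tabular}{lcccc}
\toprule
Preparation & Added CZ gates & Traps of \citep{ferracin2019} & This work & Lower bound\\
\midrule
Untrusted & at most $n-1$ & no finite constant & 3 & 3\\
Untrusted & 0 & no finite constant & 4 & 3\\
Trusted & 0 & at least 4 & 3 & 3\\
\bottomrule
\end{tabular}
\end{table}

For a single route with trusted preparation, a randomized echo score above
$5/6$ certifies that the outward leg beats every measure-and-prepare channel.
With trusted readout the threshold is $7/9$. Neither threshold can be lowered.
We report no hardware runs or simulations. The data of \citep{essayag2026}
were taken without the randomization used here, so our bounds do not apply to
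them retroactively.

Section~\ref{sec:tasks} defines the certified quantities, and
Section~\ref{sec:setting} gives the noise model. Section~\ref{sec:limits}
proves the two limits on trap tests, and Section~\ref{sec:main} constructs the
optimal test. Section~\ref{sec:echo} treats endpoint arrival, and
Section~\ref{sec:drift} treats finite samples and the communication and
recovery workloads. Sections~\ref{sec:discussion} and~\ref{sec:conclusion}
contain the discussion and conclusion.

\section{Tasks and certified quantities}
\label{sec:tasks}

\subsection{Circuits and tests on a common skeleton}

A \emph{skeleton} on $n$ qubits is a sequence of layers $G_1,\ldots,G_m$, with
$m\geq1$, each a product of CZ gates on disjoint pairs. A \emph{site} is one
CZ gate or one idle qubit in a layer. A circuit on the skeleton prepares
\begin{equation}
  V_mG_mV_{m-1}\cdots V_1G_1V_0\ket{0^n}
\end{equation}
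and measures every qubit in the computational basis. Each $V_t$ is a product
of arbitrary single-qubit unitaries. The \emph{interaction graph} joins two
qubits if some CZ gate acts on both.

A \emph{test} is a probability distribution over circuits on the skeleton,
called traps, each with a rule for accepting its output. It depends on the
skeleton alone and accepts a noiseless device with certainty. Write $f$ for
its rejection probability. For a target circuit with ideal and actual output
distributions $P_{\mathrm{id}}$ and $P$, set
\begin{equation}
  D\coloneqq\frac12\sum_y\lvert P(y)-P_{\mathrm{id}}(y)\rvert .
\end{equation}
The test has \emph{constant} $c$ if $D\leq cf$ for every target on the
skeleton and every device allowed in Section~\ref{sec:setting}.

\subsection{Error patterns and reversals}

A \emph{pattern} is a tuple $e=(u,E_1,\ldots,E_m,w)$, where $u,w\in\F^n$ and
each $E_t$ is an $n$-qubit Pauli operator up to phase. Running a circuit with
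pattern $e$ means starting from $\ket u$, applying $E_t$ immediately after
$G_t$, and adding $w$ to the output.

For a set $A$ of qubits with indicator vector $1_A$, the \emph{reversal} $T_A$
is the pattern with $u=w=1_A$, no error at idle sites, and the error
\begin{equation}
  Z_a^{1_A(b)}Z_b^{1_A(a)}
\end{equation}
at every CZ site on a pair $(a,b)$. Thus $T_\varnothing$ is the absence of
error. We call a pattern \emph{harmless} if it equals $T_A$ for a union $A$ of
connected components of the interaction graph, and \emph{harmful} otherwise.

\begin{lemma}
\label{lem:harmless}
A harmless pattern preserves the output distribution of every circuit on the
skeleton.
\end{lemma}

\begin{proof}
The circuit factors across $A$ and its complement; let $C$ be its unitary on
$A$. Every single-qubit unitary satisfies $Y\overline VY=V$ up to phase, and
$(Y\otimes Y)\CZ(Y\otimes Y)=-(Z\otimes Z)\CZ$. The errors therefore turn $C$
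into $Y^{\otimes A}\,\overline C\,Y^{\otimes A}$ up to phase. With the input
and output bits flipped, the amplitude of a reported string $y$ on $A$ is
$\overline{\bra yC\ket{0\cdots0}}$ up to phase.
\end{proof}

This is the complex-conjugation symmetry familiar from self-testing
\citep{bowles2018}. An analogous harmless deviation occurs in
measurement-based verification \citep{kapourniotis2023}.

\section{Noise setting}
\label{sec:setting}

A \emph{device} holds an $n$-qubit register and an environment of any finite
dimension, which persists between shots. It supplies the initial register
state, performs an arbitrary channel on register and environment in place of
each $G_t$, and reports an outcome through an arbitrary joint instrument.
These operations may change from shot to shot, but they have no access to the
description of the single-qubit gates. The layers $V_t$ act ideally on the
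register. Gate-independent noise in those layers is covered by absorbing it
into the neighboring device operations. This is the model of
\citep{ferracin2019} with ideal single-qubit gates. Preparation is
\emph{trusted} if the register starts in $\ket{0^n}$. Readout is trusted if it
is the ideal computational-basis measurement.

Every shot is compiled with a fresh Pauli pad \citep{wallman2016}. A uniformly
random string of $Z$ gates follows preparation. A uniformly random Pauli
operator $Q_t$ precedes $G_t$ and is undone by $G_tQ_tG_t^\dagger$ after it.
A uniformly random $X^rZ^{r'}$ precedes readout, and $r$ is added to the
reported outcome. All these gates are merged into the layers $V_t$.

\begin{lemma}
\label{lem:twirl}
For every device and number of shots $N$, there is a distribution $\pi$ on
sequences of patterns, independent of the single-qubit gates, with the
following property. The outputs are distributed as if $(e_1,\ldots,e_N)$ were
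drawn from $\pi$ and the shots were then run independently, shot $j$ with
pattern $e_j$. Trusted preparation gives $u=0$, and trusted readout gives
$w=0$.
\end{lemma}

This reduction is known \citep{ferracin2019,kam2026};
Appendix~\ref{app:twirl} proves the form used here. Conversely, a device can
apply any distribution of patterns. By Lemmas~\ref{lem:harmless}
and~\ref{lem:twirl}, a test that rejects every possible harmful pattern with
probability at least $1/c$ satisfies
\begin{equation}
  D\leq\Pr[e\text{ is harmful}]\leq cf .
  \label{eq:reduction}
\end{equation}

\section{Limits on trap tests}
\label{sec:limits}

We first ask which traps can give a finite constant, and how small that
constant can be.

\subsection{Product-state traps miss a harmful error}

A \emph{product-state trap} is one whose ideal register state is a product
state after every layer.

\begin{proposition}
\label{prop:blind}
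Every product-state trap accepts every reversal $T_A$ with certainty. On the
skeleton consisting of one CZ gate, no test made of such traps has a finite
constant.
\end{proposition}

\begin{proof}
We show by induction that, under $T_A$, each qubit outside $A$ is in its ideal
state and each qubit in $A$ is in the orthogonal state. This holds initially
and is preserved by single-qubit unitaries. A CZ gate maps
$(\alpha_0,\alpha_1)\otimes(\beta_0,\beta_1)$ to a state whose coefficient
matrix has determinant $-2\alpha_0\alpha_1\beta_0\beta_1$. In a product-state
trap, one ideal input, say $a$, is therefore a basis state $\ket x$, and the
gate applies $Z^x$ to $b$. Under $T_A$, the gate and the error together apply
$Z^{x+1_A(a)}Z^{1_A(a)}=Z^x$ to $b$, and any $Z$ error on $a$ is a phase.
This completes the induction. Orthogonal qubit states have interchanged
outcome probabilities, so adding $w=1_A$ restores the ideal output
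distribution.

For the second claim, let the target prepare $\CZ\ket{++}$ and measure both
qubits in the $Y$ basis. This state has $Y\otimes Y=+1$, so the ideal output
has even parity. Under $T_{\{1\}}$, the preparation and gate errors amount to
$Z_1Z_2$, which commutes with $Y\otimes Y$. The readout flip then makes the
parity odd. Hence $D=1$ and $f=0$.
\end{proof}

The traps of \citep{ferracin2019,ferracin2021} conjugate each CZ gate by
$H\otimes S$ or $S\otimes H$, where $S=\operatorname{diag}(1,i)$. They apply
the resulting CNOT gates to $\ket0^{\otimes n}$ or $\ket+^{\otimes n}$, so they
are product-state traps. Random CNOT orientations are designed to expose
matching input and output flips \citep{ferracin2018}. The additional $Z$ error
in $T_{\{1\}}$ defeats both orientations at once.

\subsection{No test has a constant below three}

\begin{theorem}
\label{thm:lower}
On every skeleton, every test has constant at least $3$, even with trusted
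preparation and with non-Clifford traps.
\end{theorem}

\begin{proof}
For $\sigma\in\{X,Y,Z\}$, let $e_\sigma$ apply $\sigma$ to qubit 1 after $G_m$
and flip the reported bit of that qubit. Fix a trap, and let $\Pi_0,\Pi_1$ be
the projectors measured on qubit 1 by its last gate and readout. Averaging
over the three patterns replaces $\Pi_y$ by
\begin{equation}
  \frac13\sum_\sigma\sigma\,\Pi_{1-y}\,\sigma
  =\frac{2I-\Pi_{1-y}}3=\frac{I+\Pi_y}3\geq\frac23\,\Pi_y .
\end{equation}
Every output string thus keeps at least two-thirds of its ideal probability.
The mean rejection probability is at most $1/3$ for every trap, so some fixed
$e_\sigma$ has $f\leq1/3$ for the whole test.

Let the target keep all qubits in $\ket0$, except that qubit 1 is rotated to
an eigenstate of $\sigma$ just before $G_m$ and rotated back afterward. Its
ideal output is $0^n$, and its output under $e_\sigma$ is $10^{n-1}$. Hence
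$D=1$.
\end{proof}

In the traps of \citep{ferracin2019}, a qubit passes through the last layer in
an eigenstate of $Z$, $X$ or $Y$ with probabilities $1/2$, $1/4$ and $1/4$.
They reject $e_X$ only in the second case. Their constant is therefore at
least four even when preparation is trusted.

\section{Certification of general circuits}
\label{sec:main}

We now construct a test that meets the bound of Theorem~\ref{thm:lower}.

\subsection{Design and decision rules}

A \emph{double} consists of two CZ sites on the same pair of qubits in
consecutive layers. Fix a set $\mathcal D$ of doubles with no site in common.
It is \emph{spanning} if its qubit pairs connect every component of the
interaction graph. A SWAP compiled into three consecutive CZ gates contains a
double. Any single CZ gate can be replaced by a double, because
$i^{x+y-(x\oplus y)}=(-1)^{xy}$ for bits $x,y$ gives
\begin{equation}
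  \CZ=(S\otimes S)\,\mathrm{CNOT}\,(I\otimes S^\dagger)\,\mathrm{CNOT},
  \qquad \mathrm{CNOT}=(I\otimes H)\,\CZ\,(I\otimes H).
  \label{eq:doubling}
\end{equation}
Doing this once for each edge of a spanning forest produces a spanning set
with at most $n-1$ added CZ gates and no added qubits.

A \emph{block} is a double in $\mathcal D$, a CZ site outside those doubles,
or an idle site. We order blocks by their first layer. A trap assigns to each
qubit of each block an input and an output \emph{letter} in $\{X,Y,Z\}$.
Preparation and readout carry the letter $Z$. The gate between successive
blocks on a qubit is a Clifford gate that conjugates the earlier output letter
to the later input letter. The letters $X$ and $Y$ are called
\emph{transverse}. All random choices below are independent, and uniform
unless weights are given.

\paragraph{The return trap.}
Each block maps the $+1$ eigenstates of its input letters to the $+1$
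eigenstates of its output letters, and the trap accepts only $0^n$. Under a
pattern, the qubits between blocks are still in eigenstates of their letters.
The \emph{flip vector} records which eigenvalues are $-1$. It starts at $u$,
and the trap accepts exactly when it ends at $w$. For a Pauli error $E$ and
letters $p$, let $\phi(E,p)$ be the binary vector marking the qubits on which
$E$ anticommutes with the letter. We write $v$ for the part of the flip vector
that enters a block.

At an idle site, choose $p\in\{X,Y,Z\}$ as both input and output letter. The
block acts as $v\mapsto v+\phi(E,p)$.

At a single CZ site, use the \emph{oriented mode}, adapted from
\citep{ferracin2019}. Choose one qubit as control and give it the letter $Z$.
Give the other a transverse letter $p$. Output letters equal input letters.
With control $a$, the block acts as
\begin{equation}
  (v_a,v_b)\longmapsto(v_a,v_a+v_b)+\phi\bigl(E,(Z,p)\bigr).
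  \label{eq:oriented}
\end{equation}

At a double, with probability $3/4$, use the oriented mode independently at
its two sites. With probability $1/4$, use the following \emph{Bell mode}.
Choose transverse input letters $p=(p_a,p_b)$, transverse output letters
$q=(q_a,q_b)$, and one of the two matrices $M\in\mathrm{GL}_2(\F)$ of order
three. For $s\in\F^2$, define
\begin{equation}
  g_p(s)\coloneqq\CZ\,(p_a^{s_a}\otimes p_b^{s_b})\,\CZ .
\end{equation}
The three nontrivial operators are $p_a\otimes Z$, $Z\otimes p_b$ and
$\pm p_a'\otimes p_b'$, where a prime exchanges $X$ and $Y$. On each qubit they
show all three letters. Single-qubit Clifford gates realize every permutation
of the letters, so a product $\Lambda$ of two such gates satisfies
$\Lambda g_p(M^{\mathsf T}s)\Lambda^\dagger=\pm g_q(s)$ for all $s$. The signs
form a character of $\F^2$, and we remove them by appending $Z$ gates to
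$\Lambda$. The Bell mode applies $\Lambda$ between the two CZ gates.

After the first gate, $g_p(s)$ has eigenvalue $(-1)^{v\cdot s}$. After
$\Lambda$, therefore, $g_q(s)$ has eigenvalue $(-1)^{Mv\cdot s}$, and the
second gate returns a product state with flips $Mv$. With errors $E$ and $E'$
at the two sites, the block acts as
\begin{equation}
  v\longmapsto M\bigl(v+\phi(\CZ\,E\,\CZ,\,p)\bigr)+\phi(E',q).
  \label{eq:bell}
\end{equation}
For $y\neq0$, the vector $My$ is uniform on the other two nonzero vectors.
The Bell mode exposes a reversal of one qubit without the other. Bell
measurements play a similar role in parallel self-testing \citep{bowles2018}.

\paragraph{The parity trap.}
This trap follows a single Pauli operator through the circuit, in the manner
of direct fidelity estimation \citep{flammia2011} and stabilizer traps
\citep{kapourniotis2022}. The operator is the product of the current letters
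on all $n$ qubits. An idle site receives a letter from $\{X,Y,Z\}$. A CZ site
in mode $\mathsf T$ receives transverse input letters $(p_a,p_b)$ and has
output letters $(p_a',p_b')$. In mode $\mathsf L$, its input and output letters
are $(Z,Z)$. Single CZ sites always use $\mathsf T$. A double uses
$\mathsf{TT}$, $\mathsf{TL}$ or $\mathsf{LT}$ with probabilities $1/2$, $1/4$
and $1/4$, with a Clifford gate joining the letters between its sites.

The circuit conjugates $Z^{\otimes n}$ to $\pm Z^{\otimes n}$ with a known
sign, and the trap accepts the corresponding output parity. Define the
\emph{contribution} of a block as the number, modulo two, of positions at which
its errors anticommute with the letters leaving their sites. The trap rejects
exactly when the Hamming weights of $u$ and $w$ and all the contributions have
an odd sum.

\paragraph{The mixed test.}
Run the return trap with probability $2/3$ and the parity trap with
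probability $1/3$. Sampling and checking a trap take $O(nm)$ classical time.

\subsection{Every harmful pattern is rejected with probability at least one third}

\begin{proposition}
\label{prop:third}
For any skeleton and any $\mathcal D$, the mixed test rejects a pattern with
probability at least $1/3$, unless the pattern is a reversal $T_A$ and no
double in $\mathcal D$ has exactly one qubit in $A$.
\end{proposition}

\begin{proof}
Fix the pattern. Let $\hret$ and $\hpar$ be the rejection probabilities of the
two traps, and put $h=\frac23\hret+\frac13\hpar$. Every block of the return
trap acts bijectively on flip vectors. Hence, once all choices outside one
block are fixed, at most one value of that block's output leads to acceptance.
In the parity trap, exactly one value of its contribution does.

\emph{Step 1: an error at an idle site.}
A nontrivial Pauli error anticommutes with a uniform letter with probability
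$2/3$. In either trap, neither value of the resulting bit has probability
above $2/3$. Thus $h\geq1/3$.

\emph{Step 2: an error with a factor $X$ or $Y$ at a CZ site.}
Let this factor act on qubit $a$. Suppose that $a$ has a transverse letter at
that site; in the Bell mode this means $p_a$ at the first site and $q_a$ at the
second. Exchange $X$ and $Y$ in that letter while keeping all other choices
fixed. In the parity trap, this changes the block's contribution. In the
return trap, it changes one bit of $\phi$ in \eqref{eq:oriented} or
\eqref{eq:bell}, and hence the block's output. For \eqref{eq:bell} we use that
conjugation by CZ keeps the factor on $a$ in $\{X,Y\}$. At most one of the two
equally likely letters leads to acceptance, so $h$ is at least half the
probability that the letter is transverse. For a single site and for a site in
a double, respectively, that probability is
\begin{equation}
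  \frac23\cdot\frac12+\frac13\cdot1=\frac23,
  \qquad
  \frac23\Bigl(\frac34\cdot\frac12+\frac14\Bigr)+\frac13\cdot\frac34=\frac23 .
\end{equation}
Again $h\geq1/3$.

\emph{Step 3: reduction of the remaining patterns to one block.}
Now idle sites have no errors, and each CZ error is $Z_a^{z_a}Z_b^{z_b}$ for
some $z\in\F^2$. Write $\tilde v=(v_b,v_a)$. By \eqref{eq:oriented}, the two
orientations give the outputs
\begin{equation}
  v+(0,\,v_a+z_b)\qquad\text{and}\qquad v+(v_b+z_a,\,0).
  \label{eq:two}
\end{equation}
Both equal $v$ if $z=\tilde v$, and otherwise they differ. For a double with
errors $z,z'$, the Bell mode gives $M(v+z)+z'$. This equals $z'$ if $v=z$, and
otherwise is uniform on two values.

Call a block \emph{quiet} if it is idle, if it is a single CZ site with
$z=\tilde v$, or if it is a double with $v=z=z'\in\{00,11\}$. Here $v$ is the
restriction of $u$ to the block. A quiet block maps $v$ to $v$ for all its
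choices.

Suppose that every block is quiet, and let $A$ be the support of $u$. Then no
double has exactly one qubit in $A$, and the pattern agrees with $T_A$ except
possibly in $w$. If $w=u$, it is an excluded pattern. If $w\neq u$, then
$\hret=1$.

Otherwise, consider the first block that is not quiet. Its input is $v$
regardless of the earlier choices. If $\mu$ is the largest probability of any
of its outputs, then $\hret\geq1-\mu$. For a single CZ site, \eqref{eq:two}
gives $\mu=1/2$, so $h\geq1/3$.

\emph{Step 4: the first block that is not quiet is a double.}
In the oriented mode, the output is always $v$ if $z=z'=\tilde v$. Otherwise no
output has probability above $1/2$. Indeed, if the first site has two possible
outputs, they stay distinct under either orientation of the second. If it has
only one, then the second site has two.

In the parity trap, a site contributes $z_a+z_b$ in mode $\mathsf T$ and zero
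in mode $\mathsf L$. If both $z$ and $z'$ have odd weight, the double's
contribution is uniform and $\hpar=1/2$. If exactly one does, the contribution
is one with probability $3/4$, so $\hpar\geq1/4$. Four cases remain.

(i) Suppose $z=z'=\tilde v$. Since the block is not quiet, $v$, $z$ and $z'$
have odd weight, and $v+z=11$. The Bell output $M(11)+z'$ has even weight, so
it differs from $v$. Thus $\mu=3/4$ and
$h\geq\frac23\cdot\frac14+\frac13\cdot\frac12=\frac13$.

(ii) Suppose that (i) fails and that $z$ or $z'$ has odd weight. Then
$\mu\leq\frac34\cdot\frac12+\frac14=\frac58$ and
$h\geq\frac23\cdot\frac38+\frac13\cdot\frac14=\frac13$.

(iii) Suppose that $z$ and $z'$ have even weight and $v\neq z$. Then
$z\neq\tilde v$, so neither mode has an output with probability above $1/2$.
Thus $\mu\leq1/2$ and $h\geq1/3$.

(iv) Suppose that $z$ and $z'$ have even weight and $v=z$. Since the block is
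not quiet, $z'=v+11$. The oriented mode outputs $v+01$ or $v+10$ with equal
probability, and the Bell mode outputs $v+11$. Thus $\mu=3/8$ and
$h\geq5/12$.
\end{proof}

\begin{theorem}
\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] If $\mathcal D$ is spanning, the mixed test satisfies $D\leq3f$ for
every target and every device. Every $n$-qubit circuit can be put in this form
by adding at most $n-1$ CZ gates.
\item[(b)] If preparation is trusted, the mixed test with
$\mathcal D=\varnothing$ satisfies $D\leq3f$ on every skeleton.
\item[(c)] Every skeleton has a test satisfying $D\leq4f$ for every target and
every device.
\end{enumerate}
The constants in (a) and (b) are optimal on each skeleton to which they apply.
\end{theorem}

\begin{proof}
In (a), a set that splits no double is a union of components, so the patterns
excluded in Proposition~\ref{prop:third} are harmless. In (b), $u=0$ leaves
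only $T_\varnothing$ among them. Both claims follow from \eqref{eq:reduction}
and \eqref{eq:doubling}, and optimality is Theorem~\ref{thm:lower}.

For (c), take $\mathcal D=\varnothing$ and run the two traps with equal
probability. In the parity trap, let each CZ site choose $\mathsf T$ or
$\mathsf L$ by a fair coin. Step 1 gives rejection probability at least $1/3$.
Step 2 gives at least $1/4$, since a letter is now transverse with probability
$1/2$. For the other patterns, apart from reversals, Step 3 gives
$\hret\geq1/2$. A harmful reversal $T_A$ has a CZ site with exactly one qubit
in $A$. The error there has odd weight, so $\hpar=1/2$. Every harmful pattern
is therefore rejected with probability at least $1/4$.
\end{proof}

\section{Arrival at the far endpoint}
\label{sec:echo}

We next ask what a round trip certifies about its own midpoint when only the
initial qubit is measured.

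\subsection{Design and decision rules}

Treat a route as a skeleton with one qubit and two idle sites, the outward and
return legs. The register is the initial qubit at the start and end, and the
far qubit between the legs. All other qubits belong to the environment. The
model thus includes a device that leaves the state at home or stores it
elsewhere on the route.

RTSE applies no gate between the legs. The \emph{keyed echo} instead draws
independent uniform Clifford gates $V_0$ and $V_1$, applies $V_1$ at the far
endpoint, and sets $V_2=(V_1V_0)^\dagger$. It uses the same swaps as RTSE,
together with the pad of Section~\ref{sec:setting}. Its score $R$ is the
probability of output zero.

Let $\Rout$ be the mean overlap between the state sent and the state of the
far qubit just before $V_1$, within this circuit. The states sent are uniform
over the six Pauli eigenstates. They form a two-design, as do the tetrahedral
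inputs of \citep{essayag2026}, so a measure-and-prepare outward channel has
$\Rout\leq2/3$ \citep{massar1995}. RTSE gives no useful lower bound on
$\Rout$: an $X$ error on each leg yields a perfect RTSE score with
$\Rout=1/3$.

\subsection{The echo score gives a sharp bound on one-way fidelity}

\begin{theorem}
\label{thm:echo}
With trusted preparation, the keyed echo satisfies
\begin{equation}
  \Rout\geq2R-1 .
  \label{eq:echo1}
\end{equation}
If readout is also trusted, it satisfies
\begin{equation}
  \Rout\geq\frac{3R-1}2 .
  \label{eq:echo2}
\end{equation}
Equality is attained for every $R\geq2/3$ in \eqref{eq:echo1} and every
$R\geq5/9$ in \eqref{eq:echo2}. No other distribution of the unitaries
$V_0,V_1$ improves either bound on these ranges.
\end{theorem}

\begin{proof}
Write the outward leg as the isometry $\sum_EE\otimes K_E$, as in
Appendix~\ref{app:twirl}, and let $\rho$ be the incoming environment state.
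The overlap for input $\psi$ is
\[
  \sum_{E,E'}\bra\psi E\ket\psi\bra\psi E'\ket\psi\,
  \operatorname{Tr}\bigl(K_E\rho K_{E'}^\dagger\bigr).
\]
The six-state mean of the first two factors is $1$ for $E=E'=I$, is $1/3$ for
$E=E'\neq I$, and vanishes otherwise. Therefore
\begin{equation}
  \Rout=1-\tfrac23\Pr[E_1\neq I].
  \label{eq:rout}
\end{equation}
The letters on the two legs are independent and uniform. A pattern with $u=0$
and $k$ nontrivial leg errors is consequently rejected with probability
\begin{equation}
  \tfrac12\bigl[1-(-1)^w(-\tfrac13)^k\bigr].
\end{equation}
For $k\geq1$ this is at least $1/3$, and at least $4/9$ when $w=0$. Hence
$\Pr[E_1\neq I]$ is at most $3(1-R)$, or $\frac94(1-R)$ with trusted readout.
Substitution in \eqref{eq:rout} gives both bounds.

For equality, let the device be ideal with probability $1-\eta$. In the first
model, it otherwise applies a uniform nontrivial Pauli error on the outward
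leg and flips the output. In the second, it otherwise applies independent
uniform nontrivial Pauli errors on both legs. Each such error multiplies the
Bloch vector by $-1/3$. For every choice of unitaries, the two models have
$R=1-\eta/3$ and $R=1-4\eta/9$, and both have $\Rout=1-2\eta/3$.
\end{proof}

The outward channel is thus certified to beat every measure-and-prepare
channel when $R>5/6$, or when $R>7/9$ with trusted readout. At $\eta=1/2$, both
models sit at their thresholds, and the outward channel shrinks the Bloch
vector by $1/3$. That channel is realized by measuring in a random Pauli basis
and preparing the outcome, so neither threshold can be lowered.

\section{Communication and recovery under drift}
\label{sec:drift}

We finally ask what a finite record certifies when the device may drift and
retain a memory of earlier shots.

\subsection{Design and decision rules}

Assume the conditions of Theorem~\ref{thm:main}(a) or (b). Before the
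execution, fix the number of shots $N$, an error level $\alpha$ and a parameter
$\tau>0$. For each shot, an independent fair coin selects either the target or
a fresh mixed test. If $K$ tests reject, report
\begin{equation}
  B_{\max}\coloneqq\frac{\tau K+\log(1/\alpha)}{\lambda},
  \qquad
  \lambda\coloneqq\log\Bigl(1+\frac{1-\mathrm e^{-\tau}}3\Bigr).
\end{equation}
The coefficient $\tau/\lambda$ tends to three as $\tau\to0$. As an arithmetic
example, $\tau=0.2$, $\alpha=0.025$ and $K=100$ give $B_{\max}<404$ for any
$N$.

\subsection{The certificates hold without independent shots}

\begin{theorem}
\label{thm:finite}
The target outputs can be coupled to independent samples from
$P_{\mathrm{id}}$ so that, with probability at least $1-\alpha$, the two
records differ in at most $B_{\max}$ shots.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:twirl}, we may condition on the whole sequence of patterns.
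The coins, trap choices and outputs are then independent across shots. Let
$B_j$ indicate that shot $j$ is a target with a harmful pattern, let $K_j$
indicate that it is a rejected test, and put $B=\sum_jB_j$. For a harmful
pattern, Proposition~\ref{prop:third} gives
\[
  \mathbb E\,\mathrm e^{\lambda B_j-\tau K_j}
  \leq\frac12\,\mathrm e^{\lambda}
     +\frac12\Bigl(1-\frac{1-\mathrm e^{-\tau}}3\Bigr)=1 .
\]
For a harmless pattern, $B_j=K_j=0$. Thus
$\mathbb E\,\mathrm e^{\lambda B-\tau K}\leq1$, and Markov's inequality gives
$\Pr[B>B_{\max}]\leq\alpha$. Replacing the $B$ affected outputs by fresh ideal
samples produces an independent ideal record, by Lemma~\ref{lem:harmless}.
\end{proof}

For a run of $N$ keyed echoes with observed score $\widehat R$,
Theorem~\ref{thm:echo} applies to each shot conditional on the earlier record.
The martingale form of Hoeffding's inequality \citep{hoeffding1963} shows that
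the mean of the conditional scores is at least
$L=\widehat R-\sqrt{\log(1/\alpha)/(2N)}$ with probability at least $1-\alpha$.
On that event, the mean of the conditional one-way fidelities is at least
$2L-1$, or $(3L-1)/2$ with trusted readout.

Table~\ref{tab:workloads} gives the cost of applying
Theorem~\ref{thm:main}(a) to the five IQM workloads of \citep{essayag2026}.
The first three contain a SWAP on every edge of their six-edge route, so they
already have spanning doubles. Entanglement swapping has SWAPs on three edges
and single CZ gates on the other three. Recovery with the four-qubit deletion
code \citep{hagiwara2020} uses five qubits.

\begin{table}[htbp]
\centering
\caption{Added gates sufficient for the constant three with untrusted
preparation and readout. The original counts are from \citep{essayag2026}.}
\label{tab:workloads}
\begin{tabular}{lcc}
\toprule
Workload & Original CZ gates & Added CZ gates\\
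\midrule
Round-trip state echo & 36 & 0\\
Bell-state transfer & 31 & 0\\
Measurement-free teleportation & 55 & 0\\
Entanglement swapping & 12 & 3\\
Deletion recovery & 59--68 & at most 4\\
\bottomrule
\end{tabular}
\end{table}

Changing the input state or measurement basis leaves the skeleton unchanged.
One test on a teleportation or recovery skeleton therefore certifies a return
probability of at least $1-3f$ for every pure input state. For Bell-state
transfer and swapping, each correlator is within $2D$ of its ideal value, so
\begin{equation}
  \frac{1+\langle XX\rangle-\langle YY\rangle+\langle ZZ\rangle}4
  \geq1-\frac92f .
\end{equation}
The single condition $f<1/9$ clears both operational references used in
\citep{essayag2026}, namely $2/3$ for return and $1/2$ for Bell overlap.

\section{Discussion}
\label{sec:discussion}

\subsection{Transfer between workloads and executions}

In \citep{essayag2026}, one route passed the RTSE test and failed the
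teleportation test. Those circuits had different skeletons and no
randomization, so no inequality connected their scores. Once a test shares the
task's skeleton and is randomly interleaved with it,
Theorem~\ref{thm:finite} limits the probability of a false certificate to
$\alpha$. The bound also supplies a margin for comparing repetitions. If two
executions have mean rejection probabilities $f_1$ and $f_2$, their mean return
probabilities differ by at most $3\max(f_1,f_2)$. Each execution needs its own
tests, since unrestricted drift permits no forecast from one to the next.

The pattern in Proposition~\ref{prop:blind} is deterministic, so it also lies
in the Markovian model of \citep{ferracin2021}. The constant two used there
requires such coincidences of faults to be negligible. This is plausible for
weak independent noise, and our example gives no reason to doubt the reported
experimental bounds. It concerns the guarantee available when no such
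assumption is made.

\subsection{Limitations}

The model requires single-qubit noise that does not depend on the chosen gate,
and it excludes leakage during those gates. If departures from the model change
the output distribution of each circuit by at most $\delta$ in total variation
distance, the triangle inequality turns $D\leq3f$ into $D\leq3f+4\delta$. The
value of $\delta$ must be established separately.

Each shot needs fresh randomness, and the provider must execute the submitted
skeleton without recompiling it. The experiments of \citep{essayag2026} used
100 or 200 shots per program. The certificate concerns the padded circuit,
including any added gates and their noise. Optimality refers to tests chosen
from the skeleton alone; a test tailored to a particular target can do better.

The general bound is informative only for $f<1/3$. The joint all-zero scores
in \citep{essayag2026} fell from $0.93$ at two edges to $0.22$ at ten, which
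suggests that tests on every route qubit would be informative only on short
routes of that device. Treating transport as an idle site, as in
Section~\ref{sec:echo}, avoids counting errors confined to spectator qubits.

\subsection{Next experiments and questions}

The keyed echo is the simplest next experiment, because it adds no two-qubit
gates to RTSE. If its score were $0.84$, the value reported for RTSE,
Theorem~\ref{thm:echo} would give a one-way fidelity of at least $0.68$, or
$0.76$ with trusted readout, before the finite-sample allowance. Interleaving
the mixed test with teleportation on short routes would then show how
conservative the general bound is on hardware.

One case in Table~\ref{tab:constants} remains open. With untrusted preparation
and no added gates, the optimal constant over all skeletons lies between three
and four, and we have not determined it.

\section{Conclusion}
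\label{sec:conclusion}

A randomized test on a workload's own CZ gates bounds that workload's output
error under arbitrarily correlated preparation, gate and readout noise. The
best constant is three, and every circuit attains it with at most $n-1$ added
CZ gates. Product-state traps cannot provide such a guarantee in general. On a
single route with trusted preparation, one random gate at the far endpoint
turns the echo score into a sharp lower bound on the fidelity of arrival. Both
certificates remain valid when the device drifts during the execution.

\appendix
\section{Reduction to error patterns}
\label{app:twirl}

We prove Lemma~\ref{lem:twirl}. By enlarging the environment, take each device
channel to be an isometry and each readout outcome to have one Kraus operator.
The pads at different stages are independent, so we average them separately.

Write preparation as $\sum_u\ket u\otimes J_u$, where $J_u$ acts on the
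environment and $\sum_uJ_u^\dagger J_u=I$. The random $Z$ gates remove the
cross terms in $u$, leaving the map
$\rho\mapsto\sum_u\ket u\bra u\otimes J_u\rho J_u^\dagger$.

Expand the isometry for layer $t$ as $\sum_EEG_t\otimes K_E$. Taking the
normalized partial trace of the isometry condition over the register gives
$\sum_EK_E^\dagger K_E=I$. The pad multiplies the term $E$ by its commutation
sign with the uniform Pauli operator $G_tQ_tG_t^\dagger$. Distinct Pauli
operators give orthogonal characters, so averaging removes all cross terms.
What remains applies the instrument $\{K_E\}$ to the environment and, on
outcome $E$, the unitary $EG_t$ to the register.

Write the Kraus operator for raw outcome $y$ as $\sum_x\bra x\otimes L_{y,x}$,
so that $\sum_yL_{y,x}^\dagger L_{y,x}=I$ for each $x$. The gate $Z^{r'}$
dephases the register in the computational basis. A basis value $k$ reaches
the device as $x=k+r$, and the corrected outcome is $y+r=k+w$ with $w=y+x$.
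Since $x$ is uniform for every $k$, the environment undergoes the instrument
\[
  \rho\longmapsto2^{-n}\sum_xL_{x+w,x}\,\rho\,L_{x+w,x}^\dagger
\]
with outcome $w$. This instrument does not depend on $k$.

After averaging, the environment therefore evolves through a sequence of
instruments that receive no input from the register. Their outcomes over all
$N$ shots define $\pi$, which is independent of the single-qubit gates. Given
those outcomes, each register undergoes its ideal circuit with the
corresponding pattern. Trusted preparation has $J_u=0$ for $u\neq0$, and
trusted readout has $L_{y,x}=0$ for $y\neq x$. \qed

\end{document}
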